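\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\Large Universal correlations for one dimensional coalescing and annihilating systems with finite reaction rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Brownian particles on the line that coalesce or annihilate at a finite rate, given by a measure $V$ on their separation. Tribe and Zaboronski found the large time asymptotic for the $n$-point density when reactions are instantaneous. We show that, with the Vandermonde determinant replaced by a harmonic function, it persists for all $n$ if and only if $\int|z|V(dz)<\infty$. The amplitude is found in closed form and does not depend on $V$. The rescaled particle positions converge to the Pfaffian point process of the instantaneous model.
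\end{abstract}

\section{Introduction and statement of results}

In one dimension the survivors of the reactions $A+A\to A$ and $A+A\to0$ are strongly anti-correlated. This is visible in the $n$-point density $\rho^{(n)}_t$, the Lebesgue density of the $n$th factorial moment measure at time $t$. For instantly coalescing Brownian motions its order of magnitude was found in \cite{MRTZ}. Tribe and Zaboronski \cite[Theorem 1]{TZ} then proved that, for instant coalescence or annihilation under the maximal entrance law, and for even $n$,
\begin{equation}\label{old}
\rho^{(n)}_t(x)\sim C_n\,t^{-n(n+1)/4}\,|\Delta(x)|,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i),
\end{equation}
uniformly for $|x|\ll\sqrt t$, with $C_n$ given by a Pfaffian. Their proof uses exact formulae that are lost once particles can pass each other without reacting. Yet the exponent was first predicted, in \cite{MRZ}, for a lattice model with a finite reaction rate. In this paper we determine for which reaction rates (\ref{old}) survives.

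A \emph{kernel} is a non-zero finite symmetric measure $V$ on $\R$. Particles follow independent standard Brownian motions $X^j$. Write $\ell^{jk}_t(z)$ for the density at $z$ of the time spent by $X^k-X^j$ during $[0,t]$. The pair $\{j,k\}$ reacts at unit rate on the clock
\[
A^{jk}_t=\int\ell^{jk}_t(z)\,V(dz).
\]
With probability $\theta\in[0,1]$ a reaction removes both particles. Otherwise it removes one of them, chosen by a fair coin. Thus $V=v(z)dz$ gives reactions at rate $v(X^k-X^j)$, and $V=\lambda\delta_0$ gives reactions driven by intersection local time. We write $V=\infty\delta_0$ for instantaneous reactions. We call $V$ \emph{short range} if it is $\infty\delta_0$ or a kernel with $\int|z|V(dz)<\infty$.

Let $N_t$ be the empirical measure at time $t$. The initial state $N_0$ is a simple point process, possibly deterministic. We call it
\begin{itemize}
\item \emph{tempered} if $\sup_aE[N_0[a,a+1]^p]<\infty$ for every $p$;
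\item \emph{admissible} if it is tempered and, in the case $\theta=1$, is also an independent $\frac12$-thinning of a tempered process;
\item \emph{dense} if $P[N_0(aL,bL)=0]\to0$ as $L\to\infty$, for all $a<b$.
\end{itemize}
Homogeneous Poisson processes are admissible and dense. So are the maximal entrance laws of \cite{TZ}, restarted at time $1$.

For $n$ independent Brownian motions $X=(X^1,\dots,X^n)$ started at $x$, put $A_t=\sum_{j<k}A^{jk}_t$ and
\begin{equation}\label{hdef}
h_n(x)=\lim_{t\to\infty}E_x\big[e^{-A_t}|\Delta(X_t)|\big].
\end{equation}
For $V=\infty\delta_0$ set $h_n=|\Delta|$. For a short range kernel we show that the limit exists and is comparable to $\prod_{i<j}(1+|x_i-x_j|)$. Suprema of densities are always essential suprema.

\begin{Theorem}\label{T1}
(i) Let $V$ be short range, let $\theta\in[0,1]$, and let $N_0$ be admissible and dense. Then for every $n\ge1$ and every $r_t=o(\sqrt t)$,
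\[
\sup_{|x|\le r_t}\left|\frac{\rho^{(n)}_t(x)}{t^{-n(n+1)/4}\,h_n(x)}-\frac{c_n}{(1+\theta)^n}\right|\to0
\quad\mbox{as }t\to\infty,\qquad
c_n=\frac{2^{-n(n-1)/2}}{\prod_{j=1}^n\Gamma(j/2)}.
\]
(ii) If $V$ is a kernel with $\int|z|V(dz)=\infty$, then $t^{n(n+1)/4}\rho^{(n)}_t\to0$ locally uniformly, for every $n\ge2$, every $\theta$ and every tempered $N_0$.

\noindent(iii) If $V=\lambda\delta_0$, then for $x_1\le\dots\le x_n$,
\[
h_n(x)=\prod_{i<j}\big(1+\lambda^{-1}(\partial_j-\partial_i)\big)\,\Delta(x).
\]
\end{Theorem}

The case $V=\infty\delta_0$ contains (\ref{old}), extends it to odd $n$ and evaluates its constant.

Part (i) comes from a comparison with the instantaneous model. The comparison holds on the whole diffusive scale and does not require $N_0$ to be dense. Let $\hat N_t$ be the image of $N_t$ under $x\mapsto x/\sqrt t$. A superscript $\infty$ marks the instantly reacting system with the same $\theta$ and $N_0$. For $m\in[0,1]$ put
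\[
F_m(z)=m^2+\frac{1-m^2}{\sqrt\pi}\int_z^\infty e^{-u^2/4}du,\qquad
K_m(x,y)=\begin{pmatrix}-F_m''(y-x)&-F_m'(y-x)\\F_m'(y-x)&\sgn(y-x)F_m(|y-x|)\end{pmatrix}.
\]
Thus $K_0$ is the matrix kernel of \cite[Theorem 2]{TZ}.

\begin{Theorem}\label{T2}
Let $V$ be short range and $N_0$ admissible. Suppose that $\hat N^\infty_t$ converges in law to $N_*$ along a sequence $t\to\infty$ (every sequence has such a subsequence). Along the same sequence $\hat N_t$ converges in law to $N_*$. The densities of $N_*$ have the form $|\Delta|G_n$ with $G_n$ continuous, and for all $n$ and $L$,
\begin{equation}\label{main}
\sup_{|x|\le L\sqrt t}\left|\frac{\rho^{(n)}_t(x)}{t^{-n(n+1)/4}\,h_n(x)}-G_n(x/\sqrt t)\right|\to0 .
\end{equation}
If $N_0$ is also dense, no subsequence is needed, and $N_*$ is the Pfaffian point process with kernel $K_0/(1+\theta)$.
\end{Theorem}

Pure annihilation conserves parity and can remember its initial state, which is why thinning appears in the definition of admissibility. For stationary initial states, and with slightly more decay of $V$, the memory reduces to one number. The \emph{spin field} of $N_0$ is the $\pm1$-valued function that changes sign at the points of $N_0$, with a fair random overall sign.

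\begin{Theorem}\label{T3}
Let $\theta=1$, let $V$ be a kernel with $\int|z|\log(2+|z|)V(dz)<\infty$, and let $N_0$ be tempered, stationary and ergodic. There is an $m\in[0,1]$ such that, as $t\to\infty$, $\hat N_t$ converges in law to the Pfaffian point process with kernel $\frac12K_m$. Its densities $|\Delta|G_n$ satisfy (\ref{main}), and
\[
G_n(0)=2^{-n}(1-m^2)^{\lceil n/2\rceil}c_n .
\]
If the spin field of $N_0$ is ergodic, as it is for a uniformly shifted lattice, then $m=0$.
\end{Theorem}

We do not treat pure annihilation from other initial states, and we do not find the true decay rate in Theorem \ref{T1}(ii).

\subsection{Relation to earlier work}

The Pfaffian structure of \cite{TZ} has been extended to mixed reactions and all deterministic initial states \cite{GPTZ}, to all extremal entrance laws \cite{TZ2} (see also \cite{HOV}), and to general skip-free motions \cite{Sn}. These results concern instantaneous reactions, and the limit processes above all appear in \cite{TZ2}. Local time coalescence is studied at small times in \cite{BMS}.

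The irrelevance of the reaction rate at large times is an old prediction \cite{Lee,ZbA,BRD,MRZ}. In \cite{BRD} an approximately closed equation is derived formally, and the dependence of the amplitude on the initial state is noted. For power law kernels, heuristic arguments place the threshold at $v(z)=z^{-2}$ \cite{PD,OBGK}, in agreement with Theorem \ref{T1}.

Our proofs borrow two general ideas. The first is to compute $\rho^{(n)}_t$ by following $n$ particles over a relatively short final period, as in \cite{BK,LTZ,Yu}. The second is to wait until the particles are far apart and keep track of a harmonic function, as Denisov and Wachtel \cite{DW} do for ordered random walks. The operator in Theorem \ref{T1}(iii) is Gaudin's, from the delta Bose gas \cite{Ga}. For general $V$ we have no exact duality, monotonicity or negative correlation at our disposal. Their roles are taken by Lemmas \ref{Lsuper}, \ref{Ldens} and \ref{Ldual}.

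\section{Some facts about reacting and non-colliding Brownian motions}

\noindent\textbf{Notation.} Put $W_n=\{x_1<\dots<x_n\}$, $\iota=(1,\dots,n)$ and
\[
\gamma=\frac{n(n-1)}4,\quad\alpha=\gamma+\frac n2,\quad g(x)=\min_{i<j}|x_i-x_j|,\quad\Pi(x)=\prod_{i<j}(1+|x_i-x_j|).
\]
We write $h=h_n$, use $\nabla^2$ for the Laplacian, and set $0^0=1$. Constants $c,C$ may depend on $n,V,\theta$ and the moments of $N_0$.

\subsection{Construction and thinning}\label{s2.1}

Every initial particle has a Brownian path for all time, whether or not it is still alive. The pair $\{j,k\}$ \emph{rings} at the jumps of an independent Poisson process run on the clock $A^{jk}$. A ring causes a reaction if both particles are alive. In particular, two living particles have never rung with each other. Integrating the heat kernel gives, for starting points $x_j,x_k$,
\begin{equation}\label{lt}
E\,\ell^{jk}_t(z)\le C\sqrt t\,e^{-|x_k-x_j-z|/\sqrt t}.
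\end{equation}

For a short range kernel and tempered $N_0$, the graph of pairs that ring by time $t$ has only finite components (section \ref{s4.1}). The rules therefore define the infinite system, and it is the almost sure limit of the systems started from $N_0|_{[-L,L]}$. When $\int|z|V(dz)=\infty$, we let $N_t$ denote any limit point in law of these truncated systems.

The system with $\theta=1$, started from a $\frac12$-thinning, is at time $t$ a $\frac12$-thinning of the system with $\theta=0$. This is a variant of the colouring argument in \cite{bAB,TZ}. Colour the particles red or blue by fair coins. When unlike colours react, keep the blue particle. When like colours react, keep a random one and make it red. The blue particles then annihilate. If the two colours were independent and fair, the survivor and its colour take each of their four values with probability $\frac14$. By induction on the reactions, the uncoloured system is the coalescing one, and given its history the colours are independent and fair. Truncation extends this to infinite systems.

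\subsection{Non-colliding Brownian motions}

Let $Y$ be the increasing rearrangement of $X=(X^1,\dots,X^n)$. For $f\in C^2(\overline W_n)$, Tanaka's formula shows that the finite variation part of $df(Y)$ is
\begin{equation}\label{ito}
\tfrac12\nabla^2f(Y)\,dt+\sum_i(\partial_{i+1}-\partial_i)f(Y)\,dL^i .
\end{equation}
Here $L^i$ increases only when $Y^i=Y^{i+1}$, and $\sum_iL^i=\sum_{j<k}\ell^{jk}(0)$.

Let $\tau$ be the first collision time and $p_s$ the heat kernel. For bounded symmetric $f$ the Karlin--McGregor formula gives
\[
U_sf(x):=\frac{E_x[f(X_s);\tau>s]}{|\Delta(x)|}=\int_{W_n}\frac{\det(p_s(x_i,y_j))}{\Delta(x)}f(y)\,dy .
\]
The ratio in the integral is a determinant of divided differences of the functions $p_s(\cdot,y_j)$. It is therefore a continuous map from $(s,x)\in(0,\infty)\times\R^n$ to $L^1(W_n)$. Hence the functions $(s,x)\mapsto U_sf(x)$, for $|f|\le1$, are locally uniformly bounded and equicontinuous. At $s=1$, $x=0$ the ratio is $\Delta(y)\prod_jp_1(0,y_j)/(j-1)!$, and Mehta's integral \cite{Me} yields
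\begin{equation}\label{kappa}
\lim_{x\to0}\frac{P_x[\tau>1]}{|\Delta(x)|}=\kappa_n:=\frac{2^{-n(n-1)/2}}{\prod_{j=1}^n\Gamma((j+1)/2)} .
\end{equation}

Dyson's Brownian motion from $x\in W_n$ has law $P^D_x$, with density $\one(\tau>t)\Delta(X_t)/\Delta(x)$ on paths up to time $t$. In section \ref{s4.2} we check that
\begin{equation}\label{dyson}
E^D_x\,\ell^{jk}_\infty(z)\le C|z|\min\big(1,|z|/g(x)\big).
\end{equation}

\subsection{The duality equations}\label{s2.3}

For $y\in\overline W_{2l}$ let $S_y=(y_1,y_2)\cup\dots\cup(y_{2l-1},y_{2l})$. Consider bounded continuous functions $w(s,y)$ on $(0,1]\times\overline W_{2l}$, one for each $l\ge0$, with $w=1$ for $l=0$. We say that they solve the \emph{duality equations} with data $w_0$ if
\begin{itemize}
\item $\partial_sw=\frac12\nabla^2w$ on $W_{2l}$;
\item when $y_i=y_{i+1}$, deleting these two coordinates leaves $w$ unchanged;
\item $w(s,\cdot)\to w_0$ weak-$*$ as $s\downarrow0$.
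\end{itemize}
The data determine the solution. Indeed, by induction on $l$ the difference of two solutions vanishes on $\partial W_{2l}$, so it evolves by the Dirichlet heat kernel from zero data.

We need two known solutions. By \cite[Theorem 3 and its proof]{TZ}, the solution with constant data $m^{2l}$ is
\begin{equation}\label{pfm}
E\big[m^{\#_s(y)}\big]=\Pf\big(F_m((y_j-y_i)/\sqrt s):i<j\big),
\end{equation}
where $\#_s(y)$ counts the survivors at time $s$ among instantly annihilating Brownian motions started from $y$. Next, define for any of our systems
\[
w_t(s,y)=E\big[(-\theta)^{N_{st}(\sqrt t\,S_y)}\big].
\]
When $V=\infty\delta_0$ this solves the duality equations with data $w_t(0,\cdot)$; see \cite{TZ,GPTZ,TZ2}.

The function $y\mapsto E[(-\theta)^{N(S_y)}]$ determines the law of a simple point process $N$ without fixed atoms. To see this, note that $(\theta+(-\theta)^k)/(1+\theta)$ lies in $[0,1]$, and equals $1$ for $k=0$ and $0$ for $k=1$. Products over fine partitions therefore recover the void probabilities. The function (\ref{pfm}) at $s=1$ corresponds to the Pfaffian process with kernel $K_m/(1+\theta)$, if $m=0$ or $\theta=1$ \cite{TZ,TZ2}.

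\section{Proofs}

In sections \ref{s3.1}--\ref{s3.3}, $V$ is a kernel. The estimates needed for $V=\infty\delta_0$ are deduced in section \ref{s4.3}.

\subsection{Survival of $n$ particles}\label{s3.1}

Let $Q_tf(x)=E_x[e^{-A_t}f(X_t)]$. This semigroup is symmetric with respect to Lebesgue measure, and $Q_t1$ is the probability of no ring by time $t$. The case $n=1$ is trivial, so take $n\ge2$. Fix $R>0$ with $V[-R,R]>0$, and let $A^0\le A$ be the clock built from $V|_{[-R,R]}$.

\begin{Lemma}\label{Lsuper}
There is a continuous symmetric function $H$, with $c\Pi\le H\le C\Pi$ and $H/|\Delta|\to1$ as $g\to\infty$, such that $e^{-A^0_t}H(X_t)$ is a supermartingale. In particular $Q_tH\le H$.
\end{Lemma}

\pf Let $D$ be the symmetric function equal to $\Delta(y+\iota/\eps)$ for $y\in\overline W_n$. It is harmonic in $W_n$, and $|\nabla\log D|\le C_n\eps$. Write $y'=y+\iota/\eps$. On the face $y_i=y_{i+1}$,
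\[
(\partial_{i+1}-\partial_i)\log D=2\eps-\sum_{k\ne i,i+1}\frac{1/\eps}{(y'_{i+1}-y'_k)(y'_i-y'_k)}\le2\eps .
\]
We now move this boundary term onto the support of $V$. Let $\nu$ be $V|_{[-R,R]}$ normalised to mass one, and let $\upsilon$ be the uniform law on $[-R,R]$. The measure $\eps(3\nu-2\delta_0-\upsilon)$ is symmetric with total mass zero. It therefore equals $\chi''$ for an even function $\chi$ supported in $[-R,R]$, with $|\chi'|\le3\eps$. Put
\[
H(x)=D(x)\exp\sum_{j<k}\chi(x_k-x_j).
\]
By (\ref{ito}) and the It\^o--Tanaka formula, the finite variation part of $dH(X)/H(X)$ is at most
\[
\sum_{j<k}\Big(2\eps\,d\ell^{jk}(0)+\int\chi''(dz)\,d\ell^{jk}(z)+C_n\eps^2\one(|X^k-X^j|\le R)\,dt\Big).
\]
The part $-2\eps\delta_0$ of $\chi''$ cancels the first term. The part $-\eps\upsilon$ absorbs the last term if $2RC_n\eps\le1$. What remains is at most $dA^0$ if $3\eps\le V[-R,R]$. Fix such an $\eps$. Then $e^{-A^0}H(X)$ is a positive local supermartingale, hence a supermartingale. The other properties are clear from the formula for $H$. \epf

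\begin{Lemma}\label{Lsurv}
For $t>0$ and $r\ge0$,
\begin{align}
E_x[e^{-A_t};|X_t-x|\ge r]&\le C\,\Pi(x)\,t^{-\gamma}e^{-cr^2/t},\label{tail}\\
Q_t1(x)&\le C\prod_{i<j}\min\Big(1,\frac{1+|x_i-x_j|}{\sqrt t}\Big).\label{prod}
\end{align}
Suppose also that $t,M\ge1$ and $|x|\le L\sqrt t$, and let $\Omega=\{y:|y-x|\le M\sqrt t,\ g(y)\ge\delta\sqrt t\}$. Then
\begin{equation}\label{tight}
Q_t(\Pi\one_{\Omega^c})(x)\le C\,\Pi(x)(L+M)^{2\gamma}\big(e^{-cM^2}+\delta+t^{-1/2}\big).
\end{equation}
\end{Lemma}

\pf If $g(X_t)\ge\delta\sqrt t$ then $H(X_t)\ge c\delta^{2\gamma}t^\gamma$. The opposite event has probability at most $C\delta$, given the path up to time $t/2$. Fixing a small $\delta$, we obtain
\begin{equation}\label{iter}
t^\gamma Q_t1(x)\le C\,Q_tH(x)+\tfrac12(t/2)^\gamma Q_{t/2}1(x).
\end{equation}
Iterating and using $Q_tH\le H$ gives $Q_t1\le C\Pi t^{-\gamma}$. This proves (\ref{tail}) for $r\le\sqrt t$.

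If $|X_t-x|\ge r>\sqrt t$, then for some $k\ge0$ the increment of $X$ over $[2^{-k-1}t,2^{-k}t]$ has size at least $cr2^{-k/4}$. Keeping only the killing before that interval, we bound the left side of (\ref{tail}) by
\[
C\Pi(x)t^{-\gamma}\sum_k2^{k\gamma}\exp(-c2^{k/2}r^2/t),
\]
which suffices.

For (\ref{prod}) we may assume $t\ge1$. Split the $x_i$ into clusters at the gaps longer than $\sqrt t$. Ignore the clocks between clusters and apply (\ref{tail}), with $r=0$, within each cluster.

For (\ref{tight}), note that $\Pi(y)\le C(L+M)^{2\gamma}t^\gamma(\delta+t^{-1/2})$ on the part of $\Omega^c$ where $|y-x|\le M\sqrt t$. On the rest, sum (\ref{tail}) over shells of width $\sqrt t$. \epf

\begin{Lemma}\label{Lh}
The limit (\ref{hdef}) exists and satisfies $Q_th=h\le H$. Moreover $Q_tf\to h$ whenever $|f|\le C\Pi$ and $f/|\Delta|\to1$ as $g\to\infty$.

(a) If $\int|z|V(dz)<\infty$, then $h\ge c\Pi$, and $h/|\Delta|\to1$ as $g\to\infty$.

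(b) If $\int|z|V(dz)=\infty$, then $h=0$ and $t^\gamma Q_t1\to0$ pointwise.
\end{Lemma}

\pf The functions $Q_tH$ decrease to a limit $h$, and $Q_th=h$ by dominated convergence. Let $f$ be as stated. On the set $\Omega$ in (\ref{tight}) we have $|f-H|=o(1)H$ as $t\to\infty$. Taking $M$ large and then $\delta$ small shows that $Q_t|f-H|(x)\to0$. The choice $f=|\Delta|$ gives (\ref{hdef}).

(a) Restrict (\ref{hdef}) to $\{\tau>t\}$ and use (\ref{dyson}). For $x\in W_n$,
\[
\frac{h(x)}{\Delta(x)}\ge E^D_x[e^{-A_\infty}]\ge1-C\int|z|\min\big(1,|z|/g(x)\big)V(dz).
\]
Together with $h\le H$, this shows that $h/|\Delta|\to1$. Choose $d\ge1$ so that $h\ge|\Delta|/2$ on $\{g\ge d\}$. For $x\in\overline W_n$ the event $|X_1-x-(d+2)\iota|\le1$ has a fixed positive probability, and on it $h(X_1)\ge c\Pi(x)$. Since $E_xA_1\le C$ by (\ref{lt}), Markov's inequality gives $h(x)=Q_1h(x)\ge c\Pi(x)$.

(b) Suppose $h(x)>0$. By (\ref{tight}) we can fix $M$ and $\delta\le1$ so that $Q_t(H\one_\Omega)(x)\ge h(x)/2$ for all large $t$. Let $y\in\Omega$, labelled in increasing order, and let $B$ be the event that $g(X)\ge\delta\sqrt t/2$ throughout $[0,t]$. Uniformly in $y$ and in $z\in[\sqrt t,2\sqrt t)$,
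\[
P_y\big[B,\ \ell^{12}_t(z)\ge c\sqrt t\big]\ge c .
\]
Indeed, scale to $t=1$. With probability bounded below, $X^2-X^1$ hits $z$ before time $\frac12$ while $g(X)\ge3\delta/4$. After that, with probability bounded below, each path moves less than $\delta/8$ for a unit of time while local time $c$ accumulates at $z$ within time $\frac12$.

Put $v_t=\sqrt t\,V[\sqrt t,2\sqrt t)$. Concavity of $1-e^{-u}$ now gives $E_y[1-e^{-A_t};B]\ge c\min(1,v_t)$. For large $t$ we have $A^0_t=0$ and $H(X_t)\ge cH(y)$ on $B$. So by Lemma \ref{Lsuper},
\[
H(y)-Q_tH(y)\ge E_y\big[(e^{-A^0_t}-e^{-A_t})H(X_t)\big]\ge c\min(1,v_t)H(y).
\]
Applying $Q_t$ yields $Q_tH(x)-Q_{2t}H(x)\ge c\min(1,v_t)h(x)$. Summing over $t=4^k$ shows that $\sum_kv_{4^k}<\infty$, which contradicts $\int|z|V(dz)=\infty$. Hence $h=0$. Taking the upper limit in (\ref{iter}) gives the last claim. \epf

\begin{Lemma}\label{Llim}
Let $V$ be short range, fix $s,L>0$, and write $f_t=f(\cdot/\sqrt t)$. As $t\to\infty$,
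\[
t^\gamma Q_{st}f_t(x)/h(x)-U_sf(x/\sqrt t)\to0,
\]
uniformly over $|x|\le L\sqrt t$ and symmetric measurable $f$ with $|f|\le1$.
\end{Lemma}

\pf We first claim that
\begin{equation}\label{hard}
\sup_yE_y\big|e^{-A_t}-\one(\tau>t)\big|\to0 .
\end{equation}
The event $\tau\le t-\sqrt t$ contributes $O(t^{-1/4})$, by (\ref{prod}) applied to the colliding pair at time $\tau$. The event $t-\sqrt t<\tau\le t$ has probability $O(t^{-1/2})$. By the reflection principle, the event that $\tau>t$ but $g(X)$ falls below $\eta\sqrt t$ during $[0,t]$ has probability $O(\eta)$. The remaining event contributes at most $C\sqrt t\,V(|z|\ge\eta\sqrt t)=o(1)$, by (\ref{lt}). This proves (\ref{hard}).

By scaling we may take $s=1$. Fix $\eps<\frac12$ and $\delta>0$, and let
\[
\Omega=\{y:|y-x|\le\eps^{1/4}\sqrt t,\ g(y)\ge\delta\sqrt{\eps t}\}.
\]
By (\ref{hard}) and Lemma \ref{Lh}(a), uniformly on $\Omega$,
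\[
t^\gamma Q_{(1-\eps)t}f_t(y)=h(y)\big(U_{1-\eps}f(y/\sqrt t)+o(1)\big).
\]
By equicontinuity, $U_{1-\eps}f(y/\sqrt t)$ is within $\omega(\eps)$ of $U_1f(x/\sqrt t)$, where $\omega(0+)=0$. Off $\Omega$, both $t^\gamma|Q_{(1-\eps)t}f_t|$ and $h$ are at most $C\Pi$. Now apply $Q_{\eps t}$, and use $Q_{\eps t}h=h\ge c\Pi$ and (\ref{tight}). The upper limit of the error in the lemma is at most
\[
\omega(\eps)+C_L\eps^{-\gamma}(e^{-c/\sqrt\eps}+\delta).
\]
Let $\delta\to0$ and then $\eps\to0$. \epf

\subsection{Bounds on the densities}\label{s3.2}

From now on $N_0$ is tempered.

\begin{Lemma}\label{Ldens}
For $t\ge1$ and $p\ge1$ we have $\sup_a\|N_t[a,a+\sqrt t]\|_p\le C_p$, and
\[
\rho^{(n)}_t(x)\le Ct^{-n/2}Q_{t/2}1(x)\le\bar\rho^{(n)}_t(x):=C't^{-n/2}\prod_{i<j}\min\Big(1,\frac{1+|x_i-x_j|}{\sqrt t}\Big).
\]
The bounds are uniform over the truncated systems.
\end{Lemma}

\pf Put $u(L,t)=\sup_a\|N_t[a,a+L)\|_p$. Ignoring reactions shows that $u(L,t+r)\le Cu(L,t)$ for $r\le L^2$. We claim that, for all $L$ above some $L_0$,
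\begin{equation}\label{rec}
u(2L,t+L^2)\le\tfrac12u(L,t)+C .
\end{equation}
Fix $J=[a,a+2L)$. Cut $\R$ into blocks $[a+bL,a+(b+1)L)$, $b\in\Z$, and each block into $1/\delta$ equal cells. Divide the particles alive in each cell at time $t$ into groups of $q$, with fewer than $q$ left over.

If $L\ge1/\delta$, then by (\ref{prod}) two members of a group fail to ring during $[t,t+L^2]$ with probability at most $C\delta$. If all its pairs ring, the group has at most one survivor. Some path of a group in block $b$ ends in $J$ with probability at most $Cqe^{-cb^2}$. By Cauchy--Schwarz, the conditional $L^p$ norm of the group's contribution to $N_{t+L^2}(J)$ is at most
\[
(Cqe^{-cb^2})^{1/2p}\big(1+q(Cq^2\delta)^{1/2p}\big)\le C\sqrt q\,e^{-cb^2/2p},
\]
once $\delta=\delta(q)$ is small. Minkowski's inequality then gives
\[
u(2L,t+L^2)\le C_pq^{-1/2}u(L,t)+C_pq/\delta,
\]
where the second term counts the left over particles. A large $q$ gives (\ref{rec}).

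Iterating (\ref{rec}) along $L=2^kL_0$ bounds $u(\max(1,\sqrt t),t)$ for all $t\ge0$. For $t\ge\frac12$, H\"older's inequality then gives
\[
\rho^{(n)}_t(x)\le E\prod_i\int p_{t/2}(y,x_i)N_{t/2}(dy)\le Ct^{-n/2}.
\]
Finally $\rho^{(n)}_t\le Q_{t/2}\rho^{(n)}_{t/2}$, since living particles have not rung with each other. Now use (\ref{prod}). \epf

Local time is a limit of occupation times, and $\bar\rho$ is continuous. So Fatou's lemma gives, for every $z$, every $i\le n$ and $f\ge0$,
\begin{equation}\label{camp}
E\int_1^\infty\sum f(s,X^{j_1}_s,\dots,X^{j_n}_s)\,d\ell^{j_ij_{n+1}}_s(z)\le\int_1^\infty\!\!\int_{\R^n}f(s,x)\,\bar\rho^{(n+1)}_s(x,x_i+z)\,dx\,ds .
\end{equation}
The sum is over distinct particles $j_1,\dots,j_{n+1}$ alive at time $s$. The inequality holds first for continuous $f$, and hence as an inequality between measures.

\begin{Lemma}\label{Lduh}
If $V$ is short range, $t\ge2$ and $0<\eps\le\frac12$, then
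\[
0\le Q_{\eps t}\rho^{(n)}_{(1-\eps)t}-\rho^{(n)}_t\le C\eps\,t^{-\alpha}\Pi .
\]
\end{Lemma}

\pf Let $f\ge0$. Consider the $n$-tuples that are alive at time $(1-\eps)t$ and have no internal ring up to time $t$. The sum of $f$ over their positions at time $t$ has mean $\langle Q_{\eps t}\rho^{(n)}_{(1-\eps)t},f\rangle$. They include every tuple alive at time $t$. Each of the others first loses a member at some time $s$, through a ring with a living outsider. By the Markov property at that ring and (\ref{camp}), these others contribute at most
\[
\int_{(1-\eps)t}^tds\sum_i\int V(dz)\int\bar\rho^{(n+1)}_s(x,x_i+z)\,Q_{t-s}f(x)\,dx .
\]
Now $\bar\rho^{(n+1)}_s(x,x_i+z)\le Cs^{-\alpha-1}(1+|z|)\Pi(x)$. Since $Q$ is symmetric and $Q_{t-s}\Pi\le C\Pi$, the display is at most $C\eps t^{-\alpha}\langle\Pi,f\rangle$. \epf

\subsection{Approximate duality}\label{s3.3}

Fix $\phi\in C_c^\infty(W_{2l})$. For $0\le u\le v\le t$, the error in the duality equations is
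\[
\mathcal E_t(u,v)=\langle w_t(v/t),\phi\rangle-\langle w_t(u/t),\phi\rangle-\frac12\int_{u/t}^{v/t}\langle w_t(s),\nabla^2\phi\rangle\,ds .
\]

\begin{Lemma}\label{Ldual}
Let $V$ be short range.

(a) If $\theta<1$, or if $\int|z|\log(2+|z|)V(dz)<\infty$, then $\sup_{t\ge v\ge T}|\mathcal E_t(T,v)|\to0$ as $T\to\infty$.

(b) If $\theta<1$, then $\mathcal E_t(0,T)\to0$ as $t\to\infty$, for each fixed $T$.
\end{Lemma}

\pf Constants may now depend on $\phi$. Choose $L\ge1\ge\delta>0$ so that $\phi$ is supported in $[-L,L]^{2l}\cap\{g\ge2\delta\}$, and put $I=[-L\sqrt t,L\sqrt t]$. At any time, let $n_j(r)$ be the number of other living particles at distance less than $r$ from $X^j$, and let
\[
b_j=\min\big(N(X^j-\delta\sqrt t,X^j),\,N(X^j,X^j+\delta\sqrt t)\big).
\]
We first show that
\begin{equation}\label{err}
|\mathcal E_t(u,v)|\le\frac C{\sqrt t}\,E\int_u^v\sum_{j\ne k}\one(X^j\in I)\Big(\theta^{b_j}d\ell^{jk}(0)+\int V(dz)\,e_j(z)\,d\ell^{jk}(z)\Big),
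\end{equation}
where the sum is over living particles and
\[
e_j(z)=\min\Big(|z|\theta^{b_j},\ \int_0^{\min(|z|,L\sqrt t)}\theta^{n_j(r)}dr\Big).
\]

Let $\psi_y$ equal $-\theta$ on $\sqrt tS_y$ and $1$ elsewhere. We apply It\^o's formula to
\[
\Phi_\phi=\int\phi(y)\prod_{j\text{ alive}}\psi_y(X^j)\,dy .
\]
This depends only on the particles in $I$. It is a smooth function of their ordered positions, being a combination of integrals of $\phi$ over boxes. Away from coincident $y_i$ we have $\nabla_y^2\psi_y(x)=t\,\partial_x^2\psi_y(x)$ as distributions, and the cross terms in $\nabla^2_y\prod_j\psi_y(x_j)$ vanish for distinct $x_j$. So the Laplacian in (\ref{ito}) contributes $\Phi_{\nabla^2\phi}/2t$, which is the integral term in $\mathcal E_t$.

If $X^j$ lies in the closure of $\sqrt tS_y$, with $y$ in the support of $\phi$, then $\sqrt tS_y$ contains one of the two intervals defining $b_j$. Hence $|\partial_j\Phi_\phi|\le Ct^{-1/2}\theta^{b_j}\one(X^j\in I)$. This bounds the boundary terms in (\ref{ito}).

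A reaction of $j$ and $k$ leaves the mean of $\psi_y(X^j)\psi_y(X^k)$ unchanged if both lie outside $\sqrt tS_y$. The same holds if both lie inside, because $\theta+(1-\theta)(-\theta)=\theta^2$. Suppose that only $j$ lies inside, and that the two are at distance $|z|$. The endpoint nearest to $X^j$ is then at a distance $r\le\min(|z|,L\sqrt t)$. The product over the other particles has modulus at most $\min(\theta^{b_j},\theta^{n_j(r)})$. Integrating over this endpoint bounds the contribution to the mean jump by $Ct^{-1/2}e_j(z)$. This proves (\ref{err}).

\medskip\noindent\emph{Part (a).} Take $T\ge1$. By (\ref{camp}), the first term in (\ref{err}) is $O(T^{-1/2})$. Using $e_j(z)\le|z|$, the second is at most
\[
C\int V(dz)\int_T^\infty\frac{|z|}s\min\Big(1,\frac{1+|z|}{\sqrt s}\Big)ds .
\]
The inner integral is at most $C|z|\log(2+|z|)$. Dominated convergence settles the case of a finite logarithmic moment.

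Now let $\theta<1$. At time $s$, split the integral in $e_j(z)$ at $r=\sqrt s$. The range $r\le\sqrt s$ gives the last display with the factor $|z|$ replaced by $\min(|z|,\sqrt s)$. The inner integral is then at most $4(1+|z|)$, so this part also tends to zero.

For the other range we use $\theta^{n_j(r)}\le\sum_{M\ge0}\theta^M\one(n_j(r)\le M)$. Fix $M$, a time $s=2^iT\le t$, and $r\in[\sqrt s,L\sqrt t]$. For the particles alive at time $s$ define
\[
D_j=\sup_{s\le u\le2s}\frac{|X^j_u-X^j_s|}{\sqrt s},\qquad
B_j(z)=\sum_{k\ne j}\exp\Big(D_j+D_k-\frac{|X^k_s-X^j_s-z|}{\sqrt s}\Big).
\]
Let $J$ be the set of those whose path visits $I$ during $[s,2s]$. Then $\one(j\in J)\le\exp(D_j-\mathrm{dist}(X^j_s,I)/\sqrt s)$. The $D_j$ are independent of the past and have all exponential moments. So the third moment bound of Lemma \ref{Ldens} gives, uniformly in $z$,
\begin{equation}\label{help}
E\sum_{j\in J}\big(e^{D_j}+B_j(z)^2\big)\le C\sqrt{t/s}.
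\end{equation}

Let $\sigma_j$ be the first time in $[s,2s]$ at which $j$ is alive, lies in $I$ and has $n_j(r)\le M$. Put $\sigma_j=\infty$ if there is no such time. We claim that
\begin{equation}\label{count}
E\,\#\{j:\sigma_j<\infty\}\le C(M+1)\sqrt t/r .
\end{equation}
Consider the particles with $\sigma_j<\infty$ and $D_j\sqrt s<r/4$ that lie, at time $s$, in a given interval of length $r/2$. At the earliest of their times $\sigma_j$ they are all alive and at distance less than $r$ from each other. So there are at most $M+1$ of them, and $C\sqrt t/r$ intervals suffice. By (\ref{help}), the expected number of $j\in J$ with $D_j\sqrt s\ge r/4$ is at most $C\sqrt t/r$. This proves (\ref{count}).

Apply (\ref{lt}) at time $\sigma_j$, and then Cauchy--Schwarz with (\ref{help}) and (\ref{count}). Summing over living particles as before,
\begin{align*}
E\int_s^{2s}\sum_{j\ne k}\one\big(X^j\in I,\ n_j(r)\le M\big)\,d\ell^{jk}(z)
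&\le C\sqrt s\,E\sum_j\one(\sigma_j<\infty)B_j(z)\\
&\le C\sqrt{(M+1)t}\,\big(\sqrt s/r\big)^{1/2}.
\end{align*}
Integrate against $V$ over $|z|\ge r$, and sum over $M$ with weights $\theta^M$. The sum over $s=2^iT\le r^2$ is geometric. The remaining part of (\ref{err}) is therefore at most $C\int_{\sqrt T}^\infty V(|z|\ge r)\,dr$, which tends to zero.

\medskip\noindent\emph{Part (b).} Let $I'=[-(L+1)\sqrt t,(L+1)\sqrt t]$, and now let $J$ be the set of particles whose path visits $I'$ during $[0,T]$. Summing over all initial particles, put
\[
Z_j=\sum_{k\ne j}\Big(\ell^{jk}_T(0)+\int(1+|z|)\ell^{jk}_T(z)V(dz)\Big),\qquad
\beta_j=\sup_{[0,T]}\theta^{b_j}\one(X^j\in I).
\]
Given $N_0$, every $L^p$ norm of $\ell^{jk}_T(z)$ is at most $C_{p,T}\exp(-|X^k_0-X^j_0-z|)$. As for (\ref{help}), it follows that $E\sum_{j\in J}Z_j^2\le C_T\sqrt t$ and $\|\#J\|_2\le C_T\sqrt t$. Then (\ref{err}) gives
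\[
|\mathcal E_t(0,T)|\le Ct^{-1/2}E\sum_j\beta_jZ_j\le C_T\Big(t^{-1/2}E\sum_j\beta_j\Big)^{1/2}.
\]
Since $\sum_j\beta_j\le\#J$, it suffices to show that $t^{-1/2}\sum_j\beta_j\to0$ in probability.

Cut $I'$ into a bounded number of cells of length at most $\delta\sqrt t/2$, and let $q=\lceil\eps\sqrt t\rceil$. In each cell with more than $2q$ initial particles, the leftmost $q$ form a \emph{batch}, as do the rightmost $q$. Call a particle \emph{silent} if it has no ring during $[0,T]$. Silent particles stay alive.

Given the paths, $j$ is silent with probability $\exp(-\sum_kA^{jk}_T)\ge e^{-Z_j}$. The events for $j$ and $k$ have covariance at most $A^{jk}_T$. Put $Z=\sum_{j\in J}Z_j$. The number of silent particles in a batch then has conditional mean at least $qe^{-Z/q}$, by Jensen's inequality, and conditional variance at most $q+Z$. As $Z/\sqrt t$ is tight, Chebyshev's inequality shows that, with probability tending to one, every batch has at least $t^{1/3}$ silent particles.

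Also with probability tending to one, each particle of $J$ moves less than $t^{1/8}$ during $[0,T]$, and each unit interval in $I'$ holds at most $t^{1/8}$ initial particles. On these events, a particle that starts between the two batches of its cell has $b_j\ge t^{1/3}-3t^{1/4}$ throughout $[0,T]$. Thus
\[
\sum_j\beta_j\le Cq+\#J\cdot\theta^{\,t^{1/3}-3t^{1/4}} .
\]
Since $\eps$ is arbitrary, (b) follows. \epf

\subsection{Proof of Theorems \ref{T2} and \ref{T3}, the scaling limits}\label{s3.4}

By Lemma \ref{Ldens} the processes $\hat N_t$ are tight, and their limit points are simple with no fixed atoms. Along a convergent sequence the densities converge weakly and $w_t(1,\cdot)$ converges pointwise. The same lemma shows that $w_t(s,\cdot)$ has Lipschitz constant at most $Cs^{-1/2}$ when $st\ge1$.

Suppose that, along some sequence and for all $l$, $\phi$ and $s\in(0,1]$,
\begin{equation}\label{weak}
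\langle w_t(s),\phi\rangle-\frac12\int_0^s\langle w_t(r),\nabla^2\phi\rangle\,dr\to\langle w_0,\phi\rangle .
\end{equation}
Then $w_t$ converges to the solution of the duality equations with data $w_0$. Indeed, take a subsequence that converges weak-$*$ in $(s,y)$. By (\ref{weak}), $\langle w_t(s),\phi\rangle$ converges for each $s$, to a continuous function of $s$ that tends to $\langle w_0,\phi\rangle$ at $0$. The Lipschitz bound makes the convergence locally uniform in $y\in\overline W_{2l}$, and the limit jointly continuous. The limit solves the heat equation by (\ref{weak}). It inherits the boundary conditions, which hold exactly for $w_t$.

\medskip\noindent\emph{Convergence in law in Theorem \ref{T2}.} The case $\theta=1$ follows from the case $\theta=0$ by thinning and passing to subsequences. So let $\theta<1$. Take a subsequence along which $w_t(0)\to w_0$ weak-$*$ for all $l$. Then (\ref{weak}) holds by Lemma \ref{Ldual}. It also holds for the instantly reacting system, with the same $w_0$. By section \ref{s2.3} the two systems have the same limit in law.

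If $N_0$ is dense, then $N_0(\sqrt tS_y)\to\infty$ in probability for $y\in W_{2l}$, $l\ge1$. Thus $w_0=0$, and the limit is given by (\ref{pfm}) with $m=0$.

\medskip\noindent\emph{Convergence in law in Theorem \ref{T3}.} Let $\xi_0$ be the spin field of $N_0$. Obtain $\xi_T(x)$ from $\xi_0(x)$ by the following sign changes, which are finite in number. Make one for each particle alive at time $T$ with $x$ between $X^j_0$ and $X^j_T$. Make one for each annihilated pair with $x$ between $X^j_0$ and $X^k_0$. Then
\[
\xi_T(x)\xi_T(y)=(-1)^{N_T(x,y)}\qquad\mbox{for almost all }x<y .
\]
The field $\xi_T$ is stationary, so by the ergodic theorem its averages over $(aL,bL)$ converge, as $L\to\infty$, to a limit $M_T$ that does not depend on $a<b$.

Now $N_T$ is a translation equivariant function of $N_0$ and independent marks, so it is ergodic. As $|M_T|$ is an invariant function of $N_T$, it is a constant $m_T$. If $\xi_0$ is ergodic then so is $\xi_T$, for the same reason. In that case $M_T=E\xi_T(0)=0$.

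It follows that $w_t(T/t,y)=E\prod_i\xi_T(\sqrt t\,y_i)$ converges weak-$*$ to $m_T^{2l}$. By Lemma \ref{Ldual}(a), every limit point of the left side of (\ref{weak}) is within $\eta(T)$ of $m_T^{2l}\langle1,\phi\rangle$, where $\eta(T)\to0$. That left side does not depend on $T$. Hence $m_T$ converges to some $m$, and (\ref{weak}) holds with $w_0=m^{2l}$. The limit is again given by (\ref{pfm}).

\medskip\noindent\emph{Proof of (\ref{main}).} The argument is the same for both theorems. Put
\[
G^t(x)=\frac{t^\alpha\rho^{(n)}_t(\sqrt t\,x)}{h(\sqrt t\,x)},\qquad f^t(x)=t^{n/2}\rho^{(n)}_{(1-\eps)t}(\sqrt t\,x).
\]
The functions $f^t$ are symmetric and uniformly bounded. Lemmas \ref{Lh}(a), \ref{Llim} and \ref{Lduh} give
\[
\limsup_{t\to\infty}\ \sup_{|x|\le L}|G^t(x)-U_\eps f^t(x)|\le C\eps .
\]
For each $\eps$ the functions $U_\eps f^t$ are bounded and equicontinuous on $\{|x|\le L\}$. So every sequence has a subsequence along which $G^t$ converges locally uniformly to a continuous function $G$.

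Since $t^{-\gamma}h(\sqrt t\,x)\to|\Delta(x)|$ almost everywhere and locally boundedly, the $n$-point density of $\hat N_t$ then converges to $|\Delta|G$ in $L^1_{loc}$. Thus $|\Delta|G$ is the density of the limit process. This determines $G$ and proves (\ref{main}). The value $G_n(0)$ is computed next. \epf

\subsection{Proof of Theorem \ref{T1}, the asymptotics and the amplitude}

For part (i), and to finish Theorem \ref{T3}, we need $G_n(0)$ for a limit $N_*$ given by (\ref{pfm}). Fix $a_0<\dots<a_n$, let $I_i=(\eps a_{i-1},\eps a_i)$, and put
\[
P(\eps)=E\prod_{i=1}^n\frac{1-(-\theta)^{N_*(I_i)}}{1+\theta}.
\]
We evaluate this in two ways as $\eps\to0$.

Each factor lies in $[0,1]$ and equals $N_*(I_i)$ when $N_*(I_i)\le1$. Replacing the product by $\prod_iN_*(I_i)$ therefore causes an error bounded by an integral of the $(n+1)$-point density, which is $O(\eps^{(n+1)(n+2)/2})$. Integrating the Vandermonde determinant row by row gives
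\[
P(\eps)=\eps^{n(n+1)/2}\big(G_n(0)\Delta(a)/n!+o(1)\big).
\]

Next, run instantly coalescing Brownian motions from $\eps a_0,\dots,\eps a_n$ up to time $1$. Give the resulting clusters independent signs of mean $m$, and let $s_i$ be the sign of the cluster containing $\eps a_i$. For any subset of the starting points, the clusters containing an odd number of them evolve as annihilating Brownian motions. Expanding the product in $P(\eps)$ and using (\ref{pfm}), we find
\[
P(\eps)=(1+\theta)^{-n}E\prod_{i=1}^n(1-s_{i-1}s_i)=(1+\theta)^{-n}(1-m^2)^{\lceil n/2\rceil}P_{\eps a}[\tau>1].
\]
For the second equality, note that the product is $2^n$ if the signs alternate and is zero otherwise. Alternation rules out any coalescence, and $n+1$ independent signs alternate with probability $2^{-n}(1-m^2)^{\lceil n/2\rceil}$.

Comparing the two expressions, and using (\ref{kappa}),
\[
G_n(0)=(1+\theta)^{-n}(1-m^2)^{\lceil n/2\rceil}\,n!\,\kappa_{n+1}.
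\]
Since $\Gamma(1+j/2)=(j/2)\Gamma(j/2)$, we have $n!\,\kappa_{n+1}=c_n$. This completes Theorem \ref{T3}. Part (i) follows from (\ref{main}) with $m=0$ and the continuity of $G_n$.

For part (ii), Lemma \ref{Ldens} gives
\[
t^\alpha\rho^{(n)}_t(x)\le C\,E_x\big[t^\gamma Q_{t/2-1}1(X_1)\big]\qquad\mbox{for }t\ge4 .
\]
The right side is continuous in $x$, so the bound passes from the truncated systems to their limit points. The function $t^\gamma Q_{t/2-1}1$ is at most $C\Pi$, and tends to zero pointwise by Lemma \ref{Lh}(b). By dominated convergence the right side tends to zero locally uniformly.

For part (iii), let $f$ be the stated polynomial. It is harmonic, because $\Delta$ is. The function $(1-\lambda^{-1}(\partial_{i+1}-\partial_i))f$ is obtained from $\Delta$ by an operator symmetric in $i$ and $i+1$. It is therefore antisymmetric in these variables, so $(\partial_{i+1}-\partial_i)f=\lambda f$ on $x_i=x_{i+1}$. Extend $f$ symmetrically from $\overline W_n$. By (\ref{ito}) and polynomial growth, $e^{-A_t}f(X_t)$ is a martingale, so $Q_tf=f$. Each derivative of $\Delta$ is a combination of products with some factors omitted. Hence $|f|\le C\Pi$, and $f/|\Delta|\to1$ as $g\to\infty$. Lemma \ref{Lh} now gives $f=h$. \epf

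\noindent\textbf{Remark.} For $V=\lambda\delta_0$, with gaps $a=x_2-x_1$ and $b=x_3-x_2$, the first cases are
\[
h_2=a+\frac2\lambda,\qquad h_3=ab(a+b)+\frac{2(a^2+4ab+b^2)}\lambda+\frac{12(a+b)}{\lambda^2}+\frac{12}{\lambda^3}.
\]

\section{Appendix}

\subsection{Details for section \ref{s2.1}}\label{s4.1}

We use the cut point argument of long range percolation \cite{Sch}. Fix $t$. For $a\in\Z$ let $\Lambda(a)$ be the sum of $A^{jk}_t$ over the pairs with $X^j_0\le a<X^k_0$. Call $a$ a cut point if none of these pairs rings by time $t$. By (\ref{lt}) and temperedness,
\[
\sup_aE\Lambda(a)\le C_t\int(1+|z|)V(dz)<\infty .
\]
So $\liminf_{a\to\infty}\Lambda(a)<\infty$ almost surely, by Fatou's lemma.

Given the paths, pairs ring independently and $a$ is a cut point with probability $e^{-\Lambda(a)}$. Hence there are infinitely many positive cut points with positive conditional probability. Each pair affects only finitely many $a$, so this probability is one by Kolmogorov's zero-one law. The same holds for negative cut points, and so all components are finite.

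\subsection{Details for the bound (\ref{dyson})}\label{s4.2}

Take $j<k$ and $z>0$, since the local time vanishes for $z\le0$. Under $P^D_x$, $X_t$ is the spectrum of a Hermitian Brownian motion started at $\mathrm{diag}(x)$. Weyl's inequality gives $E^D_x|X^i_t-x_i|\le C\sqrt t$.

Each sum $X^i+\dots+X^n$ has the non-negative drift $\sum_{p\ge i>q}(X^p-X^q)^{-1}$. Taking differences, the drift of each $X^i$ has expected total variation at most $C\sqrt t$ on $[0,t]$. Tanaka's formula then gives
\begin{equation}\label{short}
E^D_x\ell^{jk}_t(z)\le C\sqrt t\qquad\mbox{for all }x\mbox{ and }z .
\end{equation}

If $g(x)>z$, optional stopping for $\Delta(X-z\iota)$ under $P_x$, together with $\Delta(y)\ge\Delta(y-z\iota)$ on $W_n+z\iota$, gives
\begin{equation}\label{esc}
P^D_x[g(X)>z\mbox{ for ever}]\ge\frac{\Delta(x-z\iota)}{\Delta(x)}\ge\Big(1-\frac z{g(x)}\Big)^{2\gamma}.
\end{equation}
By (\ref{short}), the expected time in $[0,t]$ with $g(X)<2z$ is at most $Cz\sqrt t$. So for a large constant $M$, from any starting point, $g(X)$ reaches $[2z,\infty)$ by time $Mz^2$ with probability at least $\frac12$. By (\ref{esc}), with probability at least $p_0=2^{-2\gamma-1}$ it stays above $z$ after time $Mz^2$.

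The quantity $u=\sup_xE^D_x\ell^{jk}_T(z)$ is finite, and the strong Markov property gives $u\le Cz+(1-p_0)u$. Thus $u\le Cz$, uniformly in $T$. Finally, by (\ref{esc}), $g(X)$ ever reaches $[0,z]$ with probability at most $2\gamma z/g(x)$. This proves (\ref{dyson}).

\subsection{Details for instantaneous reactions}\label{s4.3}

For $V=\infty\delta_0$ put $Q_tf(x)=E_x[f(X_t);\tau>t]$ and $h=|\Delta|$. Lemma \ref{Llim} is then an identity, and $\mathcal E_t=0$. Section \ref{s3.4} also needs Lemmas \ref{Ldens} and \ref{Lduh}, with each $1+|x_i-x_j|$ replaced by $|x_i-x_j|$.

Take $V=\lambda\delta_0$ with $\lambda\ge1$. By Brownian scaling from $\lambda=1$, the bounds (\ref{prod}) and $Q_t\Pi\le C\Pi$ hold with $\lambda^{-1}+|x_i-x_j|$ in place of $1+|x_i-x_j|$, and with constants independent of $\lambda$. The proofs of Lemmas \ref{Ldens} and \ref{Lduh} then apply with the same change and uniform constants. In the second proof, the mass $\lambda$ of $V$ is cancelled by the factor $\lambda^{-1}$ in $\bar\rho^{(n+1)}_s(x,x_i)$.

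As $\lambda\to\infty$, the first ring of each pair decreases to its first meeting time. These times are distinct, so each finite system converges to the instantly reacting one. The densities converge weakly by the moment bounds, and the semigroups converge strongly on $L^1$. The required inequalities therefore pass to the limit. The truncation is removed in the same way, using the Feller property of the instantly reacting system \cite{TZ,TZ2}.

\end{document}
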